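\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\adiag}{A_{\mathrm{diag}}}
\newcommand{\asub}{A_{\mathrm{sub}}}
\newcommand{\glsub}{\mathfrak{gl}_{\mathrm{sub}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
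\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Reducible differential systems and cocycles]{Computing a reduced form
of a reducible differential system: a short proof with cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyfus and Weil showed how to put a block-triangular linear differential
system into Kolchin-Kovacic reduced form when its diagonal part is already
reduced. We give a short proof that this can be done effectively. The
reduction matrix is read off from the rational solutions of two explicit
linear differential systems. No decomposition of modules, flag or Gr\"obner
basis is involved, and the base field need not be a $\mathcal{C}^1$-field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

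\section*{Introduction}

Let $\kk$ be a differential field of characteristic zero whose field of
constants $\CC$ is algebraically closed. To $A\in\CM_n(\kk)$ are attached the
system $[A]:\,Y'=AY$, its differential Galois group $G$, and the Lie algebra
$\fg$ of $G$. A matrix $P\in\GL_n(\kk)$ changes $[A]$ into the system with
matrix $P[A]:=P^{-1}AP-P^{-1}P'$. One calls $P$ a \emph{reduction matrix}, and
$P[A]$ a \emph{reduced form}, when $P[A]\in\fg\otimes_\CC\kk$. The Lie algebra
$\fg$ can then be recovered from the coefficients of $P[A]$.

\medskip
\noindent\textbf{Goal of the paper.}
Consider a reducible system, with matrix
\[
A=\left(\begin{array}{c|c}A_1&0\\\hline S&A_2\end{array}\right)=\adiag+\asub,
\qquad
\adiag=\left(\begin{array}{c|c}A_1&0\\\hline 0&A_2\end{array}\right),
\]
and let $\glsub$ be the space of constant matrices supported in the lower left
block. The main result of Dreyfus and Weil \cite[Theorems 2.4 and 4.4]{DW22}
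is the following.
\begin{quote}\itshape
Suppose that $\kk$ is an effective $\mathcal{C}^1$-field over which rational
solutions of linear differential systems can be computed. If $[\adiag]$ is in
reduced form, then $[A]$ has a reduction matrix $\id+B$ with
$B\in\glsub\otimes_\CC\kk$, and such a matrix can be computed.
\end{quote}
They phrase the effective part as the correctness of a particular
construction. We prove the displayed statement, without the $\mathcal{C}^1$
hypothesis, by a different construction (Theorem~\ref{main}). As in
\cite{DW22}, the diagonal blocks need not be irreducible or completely
reducible.

The argument rests on one criterion. Let $D$ be the Galois group of
$[\adiag]$ and let $\id+W$ be the kernel of $G\to D$. A morphism of
$D$-modules $\phi:\glsub\to E$ vanishes on $W$ if and only if
\[
F'-\adiag\cdot F+c(\adiag)=\phi(\asub)
\]
holds for some $F\in E\otimes_\CC\kk$ and some $c$ which is the differential
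of a cocycle $D\to E$. This equation is linear in $(\phi,F,c)$. We solve it
once with $\phi$ unknown and obtain $W$. We solve it again with $\phi$ the
projection onto $\glsub/W$, and $F$ gives the reduction matrix.

\medskip
\noindent\textbf{Earlier algorithms for reduced forms.}
Reduced forms are characterized in \cite{ACW13,BCDW20}, and computed for
completely reducible systems in \cite{ACW13,BCDW16}. Block-triangular systems
were treated in \cite{ADW16} when $D$ is abelian and in \cite{CW15} for
certain systems with $D=\mathrm{SL}_2$. For an arbitrary $D$, the only proof
known to us is that of \cite{DW22}, surveyed in \cite{DW21}. It starts from
the Kolchin-Kovacic existence theorem, splits $\glsub$ by the Krull-Schmidt
theorem, builds a flag in each isotypical block, and descends each flag with
Goursat's lemma. Integration constants accumulate on the way and are subject
to polynomial conditions, which are handled with Gr\"obner bases. Two further
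steps deal with off-diagonal terms that are ``absorbed'' by the diagonal part.
None of these steps occurs below. The absorbed terms are the terms
$c(\adiag)$, and admitting them from the start keeps the problem linear.

\medskip
\noindent\textbf{Earlier work on the kernel $W$.}
If $D$ is reductive, then $W$ is the smallest submodule modulo which the
system splits. This is due to Berman and Singer \cite{BS99,Berm02}, who made
it effective, and to Bertrand \cite{Bert01}; Hardouin
\cite[Th\'eor\`eme 2.1]{Har06} gave a Tannakian version. Eskandari and Murty
\cite{EM23} removed the semisimplicity assumption: modulo $W$, the extension
need not split, but it comes from a representation of $D$.
Lemmas~\ref{kernel} and~\ref{primitive} are an explicit differential form of
that principle, which is an instance of the inflation-restriction sequence.
The comparison of group cocycles with Lie algebra cocycles goes back to
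Hochschild \cite{Hoc61}; Lemma~\ref{linear} is a version in terms of
generators. What we add is the use of these ideas, together with one test
module (Lemma~\ref{test}), to obtain both $W$ and the reduction matrix from
linear equations. All four lemmas are proved below from textbook facts, and
no result of \cite{DW22} is used in the proofs.

\medskip
\noindent\textbf{Structure of the paper.}
The classical facts that we need are stated in \S\ref{sec:galois}. The
criterion is proved in \S\ref{sec:cocycles} and illustrated in
\S\ref{sec:examples}. The main theorem is deduced in \S\ref{sec:main}, and
extended to any number of blocks in \S\ref{sec:general}.

\section{Differential Galois Groups and Reduced Forms}\label{sec:galois}

\subsection{The Base Field}\label{base}
For a $\CC$-vector space $E$ and a field $L\supset\CC$, we write
$E(L):=E\otimes_\CC L$, and we extend $\CC$-linear maps without changing their
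names. The dual of $E$ is $E^\vee$. For effectivity, and only for that, we
make two assumptions.
\begin{enumerate}
\item[(A1)] The field operations, the derivation and the equality test of
$\kk$ are computable.
\item[(A2)] For $\Lambda\in\CM_m(\kk)$, a $\CC$-basis of the \emph{rational
solutions} of $[\Lambda]$, that is, of its solutions in $\kk^m$, is
computable.
\end{enumerate}
This is what the reduction procedure of \cite{DW22} uses. The assumptions hold
for $\overline{\mathbb{Q}}(x)$ and its finite extensions \cite{Bar99,Sin91}.

Given $b_1,\dots,b_r\in\kk^m$, one can then compute a basis of the space of
all $(F,t)\in\kk^m\times\CC^r$ such that
\begin{equation}\label{param}
F'=\Lambda F+t_1b_1+\dots+t_rb_r .
\end{equation}
Indeed, adding the equations $t_i'=0$ gives a homogeneous system
\cite{Berm02}. Assumption (A1) also lets one find the $\CC$-linear relations
among elements of $\kk$, from their Wronskian matrix, and the Jordan
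decomposition of a constant matrix.

\subsection{Algebraic Groups}\label{groups}
All groups are linear algebraic groups over $\CC$. We use the following facts,
valid in characteristic zero; see \cite[\S\S4--8]{Bor91}, and in particular
7.1, 7.8 and 7.9 there for (G4).
\begin{enumerate}
\item[(G1)] Taking Lie algebras commutes with images, inverse images and
intersections. A bijective morphism of groups is an isomorphism. The closed
subgroups of a vector group are its linear subspaces.
\item[(G2)] The Lie algebra of a group contains the semisimple and nilpotent
parts of its elements, and differentials of morphisms preserve these parts.
\item[(G3)] A connected commutative group is the product of a torus and a
vector group.
\item[(G4)] (Chevalley.) Given a Lie subalgebra $\gamma$ of the Lie algebra of
a group, there is a smallest closed subgroup $\Gamma$ with
$\gamma\subset\Lie\Gamma$. It is connected, and
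$\Lie[\Gamma,\Gamma]=[\gamma,\gamma]$.
\end{enumerate}

\subsection{Reduced Forms}
Let $K=\kk(U)$ be a Picard-Vessiot extension for $[A]$, where $U$ is a
fundamental matrix. The Galois group is identified with a group
$G\subset\GL_n(\CC)$: the matrix $g$ corresponds to the automorphism
$\sigma_g$ such that $\sigma_g(U)=Ug$. Changing $U$ conjugates $G$. We use the
Galois correspondence, the equality $\dim G=\trdeg(K/\kk)$, and the fact that
the solutions in $K^m$ of any linear system over $\kk$ form a rational
representation of $G$; see \cite[Chapter 1]{PS03}.

\begin{definition}
The system $[A]$ is \emph{in reduced form, with group $G$}, if $G$ is its
Galois group for some fundamental matrix and $A\in(\Lie G)(\kk)$.
\end{definition}

We need only the easy half of the Kolchin-Kovacic theorem.

\begin{proposition}[{\cite[Proposition 1.31(1) and its proof]{PS03}}]
\label{kolchin}
If $H\subset\GL_n(\CC)$ is a connected group and $A\in(\Lie H)(\kk)$, then
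$[A]$ has a fundamental matrix in $H(K)$. The corresponding Galois group is
contained in $H$.
\end{proposition}

\begin{corollary}\label{reduced}
\begin{enumerate}
\item If $H$ is connected, $A\in(\Lie H)(\kk)$ and $\dim H=\trdeg(K/\kk)$,
then $[A]$ is in reduced form with group $H$.
\item If $[A]$ is in reduced form with group $G$, then $G$ is connected, and
it is the Galois group for some fundamental matrix in $G(K)$. Moreover, every
group $H$ with $A\in(\Lie H)(\kk)$ contains $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
A proper closed subgroup of a connected group has smaller dimension, whence
(1). For (2), the proposition applied to $G^\circ$ puts a conjugate of $G$
inside $G^\circ$. This conjugate equals $G^\circ$ by dimension, so
$G=G^\circ$. Applied to $(G\cap H)^\circ$, the proposition gives
$\dim(G\cap H)\geq\dim G$, so $G\subset H$.
\end{proof}

\section{Cocycles and the Off-Diagonal Part}\label{sec:cocycles}

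From now on $A=\adiag+\asub$, and $[\adiag]$ is in reduced form with group
$D$. Put $\fd:=\Lie D$. By Corollary~\ref{reduced}, $D$ is connected and
block-diagonal, and it is the Galois group of a Picard-Vessiot extension
$K_0=\kk(U_0)$ for a fundamental matrix $U_0\in D(K_0)$. Neither $D$ nor $U_0$
will have to be computed.

A \emph{$D$-module} is a finite-dimensional rational representation $E$ of
$D$. We denote the actions of $D$ and $\fd$ by a dot. For $y\in E(L)$, where
$L$ is a differential extension of $\kk$, we set
\[
\nabla y:=y'-\adiag\cdot y .
\]
The operator $\nabla$ commutes with morphisms of $D$-modules. If
$L\supset K_0$ has constants $\CC$, the kernel of $\nabla$ on $E(L)$ is
$U_0\cdot E$.

We fix a subspace $\fn\subset\glsub$, stable under conjugation by $D$, such
that $\asub\in\fn(\kk)$. The reader may take $\fn=\glsub$ until
\S\ref{sec:general}. Thus $\fn$ is a $D$-module, with $g\cdot v=gvg^{-1}$ and
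$X\cdot v=[X,v]$. Products of elements of $\fn$ vanish. Hence the matrices
$(\id+v)g$, with $v\in\fn$ and $g\in D$, form a group $\fn\rtimes D$, and for
$B\in\fn(L)$ we have, as in \cite{ADW16,DW22},
\begin{equation}\label{gauge}
(\id+B)[A]=(\id-B)\bigl(A(\id+B)-B'\bigr)=\adiag+\asub-\nabla B .
\end{equation}

\subsection{The Kernel $W$}

\begin{lemma}\label{kernel}
There is a $D$-submodule $W\subset\fn$ with the following properties.
\begin{enumerate}
\item A Picard-Vessiot extension for $[A]$ has transcendence degree
$\dim D+\dim W$.
\item A morphism of $D$-modules $\phi:\fn\to E$ vanishes on $W$ if and only if
the equation $\nabla y=\phi(\asub)$ has a solution in $E(K_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin to $K_0$, without new constants, a solution $Y$ of $\nabla Y=\asub$
with values in $\fn$, and put $K:=K_0(Y)$. By \eqref{gauge},
$U:=(\id+Y)U_0$ is a fundamental matrix of $[A]$. Its block-diagonal part is
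$U_0$, so $K=\kk(U)$ is a Picard-Vessiot extension for $[A]$.

Since $U$ is a $K$-point of $\fn\rtimes D$, the corresponding Galois group $G$
lies in $\fn\rtimes D$, and restriction to $K_0$ is the projection $G\to D$.
This projection is onto. Its kernel $\mathrm{Gal}(K/K_0)$ is $\id+W$ for a
subspace $W\subset\fn$, by (G1). As the kernel is normal in $G$, the space $W$
is stable under $D$. This proves (1).

For $w\in W$, we have $U(\id+w)=(\id+Y+U_0\cdot w)U_0$. So the automorphism
attached to $\id+w$ sends $\phi(Y)$ to $\phi(Y)+U_0\cdot\phi(w)$. By the
Galois correspondence, $\phi(W)=0$ if and only if $\phi(Y)\in E(K_0)$. The
solutions of $\nabla y=\phi(\asub)$ in $E(K)$ form the set
$\phi(Y)+U_0\cdot E$, and (2) follows.
\end{proof}

\subsection{From Solutions over $K_0$ to Rational Solutions}
A \emph{cocycle} with values in a $D$-module $E$ is a regular map $z:D\to E$
such that $z(gh)=z(g)+g\cdot z(h)$. Equivalently, $g\mapsto(z(g),g)$ is a
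morphism of groups $D\to E\rtimes D$. We denote by $dz:\fd\to E$ its
differential at the identity.

\begin{lemma}\label{primitive}
Let $s\in E(\kk)$. The equation $\nabla y=s$ has a solution in $E(K_0)$ if and
only if $s=\nabla F+dz(\adiag)$ for some $F\in E(\kk)$ and some cocycle $z$.
\end{lemma}

\begin{proof}
Let $\varepsilon^2=0$. The map $a\mapsto a+\varepsilon a'$ is a morphism of
$\CC$-algebras $K_0\to K_0[\varepsilon]$, and it sends $U_0$ to
$(\id+\varepsilon\adiag)U_0$. For any cocycle $z$, we therefore have
\[
z(U_0)+\varepsilon\,z(U_0)'=z\bigl((\id+\varepsilon\adiag)U_0\bigr)
=\varepsilon\,dz(\adiag)+z(U_0)+\varepsilon\,\adiag\cdot z(U_0),
\]
that is,
\begin{equation}\label{derivative}
\nabla\bigl(z(U_0)\bigr)=dz(\adiag).
\end{equation}
So if $s=\nabla F+dz(\adiag)$, then $y=F+z(U_0)$ is a solution.

Conversely, let $y\in E(K_0)$ be a solution. For $g\in D$, the vector
$\sigma_g(y)$ is another solution, so $\sigma_g(y)=y+U_0\cdot z(g)$ for a
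unique $z(g)\in E$. The relation $\sigma_{gh}=\sigma_g\sigma_h$ gives
$z(gh)=z(g)+g\cdot z(h)$. The map $z$ is regular, because its coordinates are
matrix coefficients of $D$ acting on the solutions $(u,t)$ of the system
$\nabla u=ts$, $t'=0$. Thus $z$ is a cocycle, and
\[
\sigma_g\bigl(z(U_0)\bigr)=z(U_0g)=z(U_0)+U_0\cdot z(g).
\]
Hence $F:=y-z(U_0)$ is fixed by $D$ and lies in $E(\kk)$. By
\eqref{derivative}, $s=\nabla F+dz(\adiag)$.
\end{proof}

\subsection{Linear Equations for the Cocycles}
Write $\adiag=\sum a_iM_i$, where the $M_i$ are constant matrices and the
$a_i\in\kk$ are linearly independent over $\CC$. Then $M_i\in\fd$. Let
$X_1,\dots,X_p$ be the semisimple and nilpotent parts of the $M_i$, and let
$\fl\subset\fd$ be the Lie algebra that they generate. We have
$\adiag\in\fl(\kk)$, so Corollary~\ref{reduced}(2) shows that
\begin{equation}\label{dense}
\text{$D$ is the only closed subgroup of $D$ whose Lie algebra contains
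$\fl$.}
\end{equation}

\begin{definition}\label{defZ}
For a $D$-module $E$, let $Z(E)$ be the space of linear maps $c:\fl\to E$ such
that
\begin{enumerate}
\item[(a)] $c([X,Y])=X\cdot c(Y)-Y\cdot c(X)$ for all $X,Y\in\fl$;
\item[(b)] $c(X_j)\in X_j\cdot E$ for each semisimple generator $X_j$.
\end{enumerate}
\end{definition}

A basis of $Z(E)$ is obtained by linear algebra from the action of $\fl$
on~$E$.

\begin{lemma}\label{linear}
The elements of $Z(E)$ are exactly the restrictions to $\fl$ of the
differentials of the cocycles $D\to E$.
\end{lemma}

\begin{proof}
We work in the Lie algebra $E\oplus\fd$ of $E\rtimes D$, in which the elements
of $E$ are nilpotent. Let $(e,X)\in E\oplus\fd$. If $X$ is nilpotent, then so
is $(e,X)$: its semisimple part lies in $E$ by (G2), hence is zero. If $X$ is
semisimple, write $e=e_0+X\cdot f$ with $X\cdot e_0=0$. Conjugation by $f$
takes $(e,X)$ to $(0,X)+(e_0,0)$, and this sum is a Jordan decomposition. So
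in this case $(e,X)$ is semisimple if and only if $e\in X\cdot E$.

For a cocycle $z$, the map $X\mapsto(dz(X),X)$ preserves brackets and
semisimple elements. This gives (a) and (b) for $dz|_\fl$.

Conversely, let $c\in Z(E)$. By (a), its graph $\gamma$ is a Lie subalgebra of
$E\oplus\fd$, generated by the elements $\xi_j:=(c(X_j),X_j)$. By (b), each
$\xi_j$ is semisimple or nilpotent. Let $\Gamma\subset E\rtimes D$ be the
group attached to $\gamma$ by (G4), and consider the quotient map
\[
q:\Gamma\longrightarrow\Gamma/[\Gamma,\Gamma]=T\times V,
\]
where $T$ is a torus and $V$ is a vector group. The differential $dq$ sends
semisimple elements into $\Lie T$ and nilpotent elements into $V$. Let
$V_0\subset V$ be spanned by the images of the nilpotent $\xi_j$. The Lie
algebra of $q^{-1}(T\times V_0)$ contains every $\xi_j$, so $V_0=V$ by
minimality of $\Gamma$. Thus $V\subset dq(\gamma)$. Since
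$\ker dq=[\gamma,\gamma]\subset\gamma$, every nilpotent element of
$\Lie\Gamma$ lies in $\gamma$.

It follows that $E\cap\Lie\Gamma\subset E\cap\gamma=0$, so $E\cap\Gamma$ is
trivial by (G1). The projection $\Gamma\to D$ is therefore injective. It is
onto by \eqref{dense}, hence an isomorphism. Its inverse is
$g\mapsto(z(g),g)$ for a cocycle $z$, and $dz|_\fl=c$ because
$\gamma\subset\Lie\Gamma$.
\end{proof}

\begin{remark}
Condition (b) cannot be dropped. Over $\CC(x)$, take
$\adiag=\frac{\sqrt2}{x}\id$ and the trivial module $E=\CC$. The map with
$c(\id)=1/\sqrt2$ satisfies (a), and $c(\adiag)=1/x$. But $1/x$ has no
primitive in $K_0=\CC(x,x^{\sqrt2})$.
\end{remark}

Since $\adiag\in\fl(\kk)$, Lemmas~\ref{kernel}, \ref{primitive}
and~\ref{linear} together give the criterion.

\begin{proposition}\label{criterion}
A morphism of $D$-modules $\phi:\fn\to E$ vanishes on $W$ if and only if there
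are $F\in E(\kk)$ and $c\in Z(E)$ such that
\[
\nabla F+c(\adiag)=\phi(\asub).
\]
\end{proposition}

\subsection{The Test Module}
We now turn every linear form on $\fn$ into a morphism with values in one
fixed module. Let $\CR\subset\mathrm{End}_\CC(\fn)$ be the unital associative
algebra generated by the maps $[X_j,\bullet]$. Its group of units is a closed
subgroup of $\GL(\fn)$ with Lie algebra $\CR$. By \eqref{dense}, $D$ acts on
$\fn$ through this subgroup. So $\CR^\vee$ is a $D$-module, with
\[
(g\cdot f)(r)=f(rg),\qquad (X\cdot f)(r)=f(rX)
\qquad(f\in\CR^\vee,\ r\in\CR),
\]
where on the right $g\in D$ and $X\in\fd$ stand for their actions on $\fn$.
For $\lambda\in\fn^\vee$, define
\[
\phi_\lambda:\fn\longrightarrow\CR^\vee,\qquad
\phi_\lambda(v)(r):=\lambda(rv).
\]

\begin{lemma}\label{test}
The map $\phi_\lambda$ is a morphism of $D$-modules and depends linearly on
$\lambda$. It vanishes on $W$ if and only if $\lambda$ does.
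\end{lemma}

\begin{proof}
Linearity is clear, and
$\phi_\lambda(g\cdot v)(r)=\lambda(rgv)=(g\cdot\phi_\lambda(v))(r)$. Finally,
$\phi_\lambda(W)=0$ means $\lambda(\CR W)=0$, and $\CR W=W$ because $W$ is a
submodule and $\CR$ is unital.
\end{proof}

\section{Examples of Reduction}\label{sec:examples}

We run the method on two small systems before stating it in general. Nothing
in this section is used in the proofs. Let $\kk=\CC(x)$, let $A_1=0$ have
size $1$, and let $A_2=N/x$, where $N\in\CM_3(\CC)$ is given by $Ne_1=e_2$ and
$Ne_2=Ne_3=0$. Then $K_0=\kk(\log x)$, and $[\adiag]$ is in reduced form. We
identify $\fn=\glsub$ with $\CC^3$, and $\asub$ with $S=(s_1,s_2,s_3)^T$.

Here $\fl$ is spanned by one nilpotent matrix, so the terms $c(\adiag)$ are
the vectors $e/x$ with $e\in E$. The algebra $\CR$ has basis $(\id,N)$. In the
dual basis, Proposition~\ref{criterion} for $\phi_\lambda$ says that
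$\lambda(W)=0$ if and only if
\begin{equation}\label{example}
f_0'-\frac{f_1}{x}+\frac{c_0}{x}=\lambda_1s_1+\lambda_2s_2+\lambda_3s_3,
\qquad
f_1'+\frac{c_1}{x}=\lambda_2s_1
\end{equation}
for some $f_0,f_1\in\kk$ and $c_0,c_1\in\CC$.

\subsection{An Example with Absorption}
Let $S=(1+\frac1x,0,0)^T$. For every $\lambda$, the system \eqref{example} has
the solution $f_0=(\lambda_1+\lambda_2)x$, $f_1=\lambda_2x$, $c_0=\lambda_1$,
$c_1=\lambda_2$. So $W=0$, and the criterion applies to the identity of $\fn$.
Indeed,
\[
S=\nabla B+\frac{e_1}{x},\qquad B=x(e_1+e_2).
\]
The matrix $(\id+B)[A]$ is $1/x$ times a constant nilpotent matrix, and is in
reduced form. The remaining term $e_1/x$ cannot be removed, since $1/x$ has no
rational primitive.

\subsection{An Example with Coupled Summands}\label{coupled}
Let $S=(\frac1{x-1},0,1+\frac1{x-1})^T$. Taking residues at $x=1$, one finds
that \eqref{example} is solvable exactly when
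$\lambda_2=\lambda_1+\lambda_3=0$. So $W=\langle e_2,e_1+e_3\rangle$ and
$\dim G=3$. The constant coefficients of $A$ generate a Lie algebra of
dimension $4$, so $[A]$ is not in reduced form. On $\fn/W$, with coordinate
$v_3-v_1$, the equation of the criterion is $F'+c/x=1$. The solution $F=x$,
$c=0$ lifts to $B=xe_3$, and the reduced form has off-diagonal part
$(e_1+e_3)/(x-1)$.

\begin{remark}
In this example, $\fn=\langle e_1,e_2\rangle\oplus\langle e_3\rangle$ is a sum
of two non-isomorphic indecomposable modules, and $W$ is not the sum of its
intersections with them. Each component of $S$, taken alone, gives a system in
reduced form. So the summands cannot in general be treated separately. For
this decomposition, the block-by-block procedure of \cite[\S4]{DW22}, as we
read it, produces only constant gauge transformations, which do not reduce
$[A]$. Theorem~\ref{main} establishes the result stated in the introduction;
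it makes no claim about the particular matrix built in \cite{DW22}.
\end{remark}

\section{Computation of the Reduction Matrix}\label{sec:main}

We keep the notation of \S\ref{sec:cocycles}.

\begin{trivlist}
\item \textbf{Input}: $A=\adiag+\asub$, with $[\adiag]$ in reduced form, and
the space $\fn$ (by default, $\fn=\glsub$).
\item \textbf{Step 1.} Compute a basis of the space of triples
$(\lambda,F,c)\in\fn^\vee\times\CR^\vee(\kk)\times Z(\CR^\vee)$ such that
\begin{equation}\label{first}
\nabla F+c(\adiag)=\phi_\lambda(\asub).
\end{equation}
Let $W$ be the common kernel of the forms $\lambda$ which occur.
\item \textbf{Step 2.} Let $\pi:\fn\to\fn/W$ be the projection. Compute one
pair $(F,c)\in(\fn/W)(\kk)\times Z(\fn/W)$ such that
\begin{equation}\label{second}
\nabla F+c(\adiag)=\pi(\asub).
\end{equation}
\item \textbf{Output}: $P:=\id+B$, where $B\in\fn(\kk)$ is any element with
$\pi(B)=F$.
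\end{trivlist}

\begin{theorem}\label{main}
Suppose that $[\adiag]$ is in reduced form. Then Step 1 yields the module $W$
of Lemma~\ref{kernel}, equation \eqref{second} has a solution, and $[P[A]]$ is
in reduced form. Under \textup{(A1)} and \textup{(A2)}, the matrix $P$ is
obtained by linear algebra and two computations of rational solutions.
\end{theorem}

\begin{proof}
By Proposition~\ref{criterion} and Lemma~\ref{test}, the forms $\lambda$
occurring in solutions of \eqref{first} are exactly those which vanish on the
module $W$ of Lemma~\ref{kernel}. So Step 1 yields this module. As $\pi(W)=0$,
Proposition~\ref{criterion} shows that \eqref{second} has a solution.

Let $(F,c)$ be any solution. By Lemma~\ref{linear}, $c=dz|_\fl$ for a cocycle
$z:D\to\fn/W$. The inverse image in $\fn\rtimes D$ of the graph of $z$ is the
group
\[
H=\{(\id+v)g\mid v\in\fn,\ g\in D,\ \pi(v)=z(g)\}.
\]
It is an extension of $D$ by $W$, so it is connected, of dimension
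$\dim D+\dim W$. Its Lie algebra is
\[
\fh=\{X+v\mid X\in\fd,\ v\in\fn,\ \pi(v)=dz(X)\}.
\]
By \eqref{second}, $\pi(\asub-\nabla B)=dz(\adiag)$. By \eqref{gauge}, this
says that $P[A]\in\fh(\kk)$. The systems $[A]$ and $[P[A]]$ have the same
Picard-Vessiot extension, whose transcendence degree is $\dim H$ by
Lemma~\ref{kernel}(1). By Corollary~\ref{reduced}(1), $[P[A]]$ is in reduced
form with group $H$.

It remains to check effectivity. Bases of $\fl$ and $\CR$ are found by adding
brackets, respectively products, until the span stops growing. The actions of
$\fl$ on $\CR^\vee$ and $\fn/W$ are explicit, so Definition~\ref{defZ} gives
bases of $Z(\CR^\vee)$ and $Z(\fn/W)$. In these bases, \eqref{first} has the
form \eqref{param}, the parameters being the coordinates of $\lambda$ and $c$.
The same holds for $\nabla F+c(\adiag)=t\,\pi(\asub)$, with one more parameter
$t$. Since \eqref{second} is solvable, any basis of solutions of this last
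equation has a member with $t\neq0$. Dividing it by $t$ solves
\eqref{second}.
\end{proof}

\begin{remark}
By Corollary~\ref{reduced}(2), the Lie algebra $\fh$ of the Galois group is
the smallest algebraic Lie algebra with $P[A]\in\fh(\kk)$. For
$\CC=\overline{\mathbb{Q}}$, it is computed from $P[A]$ by the algorithm of
\cite{FG07}. The reduction itself requires no algebraic hull.
\end{remark}

\begin{remark}
With $d=\dim\fn$, both homogeneous systems have order at most
$d+d^2(1+\dim\fl)+1$, which is polynomial in $n$. The first one may be larger
than each of the successive systems of \cite{DW22}, and we make no claim about
running times.
\end{remark}

\section{Reducing a System with Several Diagonal Blocks}\label{sec:general}

The freedom in the choice of $\fn$ lets us iterate Theorem~\ref{main}
directly.

\begin{corollary}\label{blocks}
Assume \textup{(A1)} and \textup{(A2)}. Let $A\in\CM_n(\kk)$ be block lower
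triangular with $m$ diagonal blocks, and suppose that its block-diagonal part
is in reduced form. Then a reduction matrix for $[A]$, block lower triangular
with identity diagonal blocks, is obtained by linear algebra and $2(m-1)$
computations of rational solutions.
\end{corollary}

\begin{proof}
Let $A^{(j)}$ be obtained from $A$ by erasing the blocks below the diagonal in
the first $j$ block columns. Thus $[A^{(m-1)}]$ is in reduced form and
$A^{(0)}=A$.

Suppose that $[A^{(j)}]$ is in reduced form with group $D$, for some $j\geq1$.
By Corollary~\ref{reduced}(2), the elements of $D$ have the shape
$\mathrm{diag}(g_1,\dots,g_j,h)$, where $h$ covers the last $m-j$ blocks. So
$D$ normalizes the space $\fn$ of constant matrices supported in the $j$-th
block column, below the diagonal block. We have
$A^{(j-1)}-A^{(j)}\in\fn(\kk)$. Cutting the matrices after the $j$-th block,
we apply Theorem~\ref{main} and obtain $P\in\id+\fn(\kk)$ which reduces
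$[A^{(j-1)}]$. Since $P$ agrees with $\id$ on the first $j-1$ block rows and
columns, $P[A]^{(j-1)}=P[A^{(j-1)}]$. We replace $A$ by $P[A]$ and $j$ by
$j-1$, and repeat until $j=0$.
\end{proof}

For an arbitrary system over $\overline{\mathbb{Q}}(x)$, the general algorithm
of \cite[\S5.2]{DW22} first factors the system and reduces its completely
reducible diagonal part over a finite extension $\kk_0$, by earlier methods
\cite{ACW13,BCDW16}. Corollary~\ref{blocks}, applied over $\kk_0$, performs
the rest of that algorithm.

\begin{thebibliography}{BCDW20}

\bibitem[ACW13]{ACW13}
A.~Aparicio-Monforte, E.~Compoint and J.-A.~Weil,
\emph{A characterization of reduced forms of linear differential systems},
J. Pure Appl. Algebra \textbf{217} (2013), 1504--1516.

\bibitem[ADW16]{ADW16}
A.~Aparicio-Monforte, T.~Dreyfus and J.-A.~Weil,
\emph{Liouville integrability: an effective Morales-Ramis-Sim\'o theorem},
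J. Symbolic Comput. \textbf{74} (2016); arXiv:1505.02808.

\bibitem[Bar99]{Bar99}
M.~A.~Barkatou,
\emph{On rational solutions of systems of linear differential equations},
J. Symbolic Comput. \textbf{28} (1999), 547--567.

\bibitem[BCDW16]{BCDW16}
M.~Barkatou, T.~Cluzeau, L.~Di~Vizio and J.-A.~Weil,
\emph{Computing the Lie algebra of the differential Galois group of a linear
differential system}, Proceedings of ISSAC 2016, ACM, 63--70.

\bibitem[BCDW20]{BCDW20}
M.~Barkatou, T.~Cluzeau, L.~Di~Vizio and J.-A.~Weil,
\emph{Reduced forms of linear differential systems and the intrinsic
Galois-Lie algebra of Katz}, SIGMA \textbf{16} (2020), 054.

\bibitem[Berm02]{Berm02}
P.~H.~Berman,
\emph{Calculating the Galois group of $Y'=AY+B$, $Y'=AY$ completely
reducible}, J. Symbolic Comput. \textbf{33} (2002), 887--898.

\bibitem[Bert01]{Bert01}
D.~Bertrand,
\emph{Unipotent radicals of differential Galois groups},
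Math. Ann. \textbf{321} (2001), 645--666.

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, second edition,
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BS99]{BS99}
P.~H.~Berman and M.~F.~Singer,
\emph{Calculating the Galois group of $L_1(L_2(y))=0$, $L_1,L_2$ completely
reducible operators}, J. Pure Appl. Algebra \textbf{139} (1999), 3--23.

\bibitem[CW15]{CW15}
G.~Casale and J.-A.~Weil,
\emph{Galoisian methods for testing irreducibility of order two nonlinear
differential equations}, arXiv:1504.08134.

\bibitem[DW21]{DW21}
T.~Dreyfus and J.-A.~Weil,
\emph{Differential Galois theory and integration}, arXiv:2104.09786.

\bibitem[DW22]{DW22}
T.~Dreyfus and J.-A.~Weil,
\emph{Computing the Lie algebra of the differential Galois group: the
reducible case}, J. Symbolic Comput. \textbf{112} (2022); arXiv:1904.07925.

\bibitem[EM23]{EM23}
P.~Eskandari and V.~K.~Murty,
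\emph{The fundamental group of an extension in a Tannakian category and the
unipotent radical of the Mumford-Tate group of an open curve},
Pacific J. Math. \textbf{325} (2023).

\bibitem[FG07]{FG07}
C.~Fieker and W.~A.~de~Graaf,
\emph{Finding integral linear dependencies of algebraic numbers and algebraic
Lie algebras}, LMS J. Comput. Math. \textbf{10} (2007), 271--287.

\bibitem[Har06]{Har06}
C.~Hardouin,
\emph{Hypertranscendance et groupes de Galois aux diff\'erences},
arXiv:math/0609646.

\bibitem[Hoc61]{Hoc61}
G.~Hochschild, \emph{Cohomology of algebraic linear groups},
Illinois J. Math. \textbf{5} (1961), 492--519.

\bibitem[PS03]{PS03}
M.~van der Put and M.~F.~Singer,
\emph{Galois theory of linear differential equations},
Grundlehren der mathematischen Wissenschaften 328, Springer, 2003.

\bibitem[Sin91]{Sin91}
M.~F.~Singer,
\emph{Liouvillian solutions of linear differential equations with Liouvillian
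coefficients}, J. Symbolic Comput. \textbf{11} (1991), 251--273.

\end{thebibliography}
\end{document}
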